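# Well-Balanced Orientations in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the first subquadratic algorithm for Nash-Williams' strong orientation theorem, which asks us to direct the edges of a graph so that every ordered pair of vertices keeps half of its edge connectivity, rounded down. The algorithm is deterministic and takes $m^{3/2+o(1)}$ time on a multigraph with $m$ edges. Its cost is that of $\tilde O(q)$ maximum flows, where $q<2\sqrt m$ is the number of distinct connectivity values in the graph. It also produces an admissible odd-vertex pairing. The previous bounds were $O(nm^2)$ (Gabow, STOC 1994) and $\tilde O(\lambda_{\max}^3n^2)$ for maximum pairwise connectivity $\lambda_{\max}$ (Lau and Yung, SICOMP 2013).

The same method solves the Steiner orientation problem, in which a $2k$-edge-connected set of terminals is to be made $k$-arc-connected. Here the cost drops to $O(\log^2 m)$ maximum flows, which is almost-linear for every $k$.

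## 1 Introduction

An orientation $D$ of an undirected graph $G=(V,E)$ is *well-balanced* if it has $\lfloor\lambda(s,t)/2\rfloor$ arc-disjoint paths from $s$ to $t$ for all distinct $s,t\in V$. Here $\lambda(s,t)$ is the $(s,t)$ edge connectivity of $G$. No orientation can do better in both directions for any pair, because each edge of an $s$-$t$ min cut serves only one direction. In 1960, Nash-Williams [NW60] proved that every graph has a well-balanced orientation. It can even be chosen *smooth*, meaning that the in-degree and out-degree of each vertex differ by at most one.

He obtained the orientation from a stronger object. An *odd-vertex pairing* is a set $M$ of new edges that forms a perfect matching on the vertices of odd degree. It is *admissible* if
$$d(X)-d_M(X)\ \ge\ 2\lfloor\lambda(s,t)/2\rfloor\qquad\text{whenever } s\in X\subseteq V\setminus\{t\},$$
where $d(X)$ and $d_M(X)$ count the edges of $G$ and $M$ across $X$. Every Eulerian orientation of $G+M$ then restricts to a smooth well-balanced orientation of $G$. Nash-Williams showed that an admissible pairing always exists.

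In this paper, we study how quickly these objects can be found. Mader [Mad78] and Frank [Fra93] gave proofs of the pairing theorem based on splitting-off, and the known algorithms follow this route. Gabow [Gab94] obtained a running time of $O(nm^2)$. Lau and Yung [LY13] obtained expected time $\tilde O(\lambda_{\max}^3n^2)$, where $\lambda_{\max}=\max_{s,t}\lambda(s,t)$ and $\tilde O(\cdot)$ suppresses polylogarithmic factors. To the best of our knowledge, no bound below $n^2$ was known, even for sparse graphs with small connectivities. Faster cut algorithms do not give one by themselves, because the inductive proofs change the graph in $\Omega(n)$ successive steps, each of which depends on the current cuts.

A natural special case is the *Steiner orientation* problem. We are given terminals $T\subseteq V$ with $\lambda(s,t)\ge 2k$ for all distinct $s,t\in T$, and we want $k$ arc-disjoint paths from every terminal to every other. When $T=V$, this is the weak orientation theorem, for which faster algorithms are known [Gab94, NI97], including one with running time $\tilde O(m+nk^4)$ by Bhalgat and Hariharan [BH09]. For general $T$, we are not aware of any algorithm faster than those for the strong theorem.

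We improve the running time for both problems. Let $F(m)$ be the time needed for a maximum flow on a graph with $O(m)$ edges. One can take $F(m)=m^{1+o(1)}$ deterministically [BCK+23]. Throughout, parallel edges are allowed and are counted individually in $m$.

**Theorem 1.1.** *Let $G$ be a graph with $m$ edges in which $\lambda(s,t)$ takes $q$ distinct positive values. An admissible odd-vertex pairing and a smooth well-balanced orientation of $G$ can be computed deterministically in $\tilde O(q\cdot F(m))$ time. In particular, they can be computed in $\min\{\sqrt m,\,n,\,\lambda_{\max}\}\cdot m^{1+o(1)}$ time.*

**Theorem 1.2.** *The Steiner orientation problem can be solved deterministically in $O(F(m)\log^2m)=m^{1+o(1)}$ time, for every $k$.*

Since $m\le\lambda_{\max}n$, the bound in Theorem 1.1 is at most $\lambda_{\max}^2n^{1+o(1)}$. It therefore improves both earlier bounds over the whole range of parameters. It is almost-linear whenever $q=m^{o(1)}$, however large the connectivities are. We do not obtain almost-linear time for all graphs, and this remains open.

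### 1.1 Our Techniques

We start from a root and insert the other vertices one at a time. To insert $x$, we need only a *fan*: $d(x)$ edge-disjoint paths from $x$ to the vertices already inserted. Fans of different vertices may overlap arbitrarily and do not depend on any choice made during the insertions. So they can all be computed in advance.

**Orienting from Fans.** We maintain edge-disjoint connected subgraphs that join the inserted vertices. When $x$ arrives, a token moves along each path of its fan until it owns a part of one of these subgraphs that contains an earlier vertex. Tokens may displace each other but never move backwards, so the work is nearly linear in the length of the fan. A subgraph may be broken into many parts that now meet only at $x$. We show that one constraint is enough to retain the directed paths it used to provide: two particular edges at $x$ must have opposite directions. These constraints chain the edges into trails. However the trails are directed, every edge at $x$ extends to a directed path between $x$ and an earlier vertex, and these paths are arc-disjoint (Section 3).

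**Short Fans.** Computing each fan separately takes $n$ maximum flows. But vertices with the same connectivity to the root may be inserted in any order, and we can choose an order with short fans. One Lovász–Cherkassky multiflow supplies fans for a constant fraction of these vertices, using each edge at most four times. Repeating this gives all their fans with total length $O(m\log m)$, which proves Theorem 1.2 (Section 4).

**Combining Across Odd Cuts.** For Theorem 1.1, we cut the graph along a Gomory–Hu tree. In each resulting piece, we insert the vertices in non-increasing order of degree. Combining pairings across a min cut of *even* value is a standard step [Fra93]. An odd cut is harder, since it has one extra arc in one direction and the paths on its two sides need not match up. We use the fact that *every* edge at an inserted vertex extends to a directed path, including the extra one. This lets us combine the pieces across all the cuts at once (Section 5). As a byproduct, we get a proof of the pairing theorem that uses no splitting-off theorem.

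### 1.2 Related Work

The strong orientation theorem has few tractable variants. It is co-NP-complete to decide whether a given pairing is admissible [Hör21], and NP-hard to find a well-balanced orientation under upper bounds on the out-degrees [HS22]. See Bernáth et al. [BIK+08] for further results and counterexamples. Almost-linear algorithms have recently been found for several neighboring problems, including Gomory–Hu trees [AKL+25, PY26] and packings of spanning arborescences [FSWZ26].

Some of our steps have close relatives. The token process extends to trees the deferred-acceptance proof of Pym's linkage theorem [Pym69, DT06]. Read backwards, an insertion is a hypergraph splitting-off step in the sense of Bérczi et al. [BCKK24], and is related to the reduction lemma for element connectivity [CK14]. The fact that terminals can be connected cheaply to earlier terminals in a random order underlies the analysis of greedy algorithms for single-sink network design [ChK08, CK08]. We need such an order and its paths to be computed with few maximum flows.

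## 2 Preliminaries

Graphs have no loops, and loops created by contraction are deleted. We assume that the input is connected, since components can be treated separately. For $X\subseteq V$, let $d(X)$ be the number of edges with exactly one end in $X$. In an orientation, $d^+(X)$ and $d^-(X)$ count the arcs leaving and entering $X$, and $d^+(X)-d^-(X)$ is the *excess* of $X$. The excess of a set is the sum of the excesses of its vertices. For disjoint sets $A$ and $B$, let $\lambda(A,B)$ be the minimum value of a cut separating them. We will use the submodularity of cuts:
$$d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y).$$

A *trail* is a walk that repeats no edge. An open trail has two ends, and a closed trail has none. To *direct* a trail is to orient all its edges consistently along it, in one of the two possible ways. As usual, we assume that $F(m)/m$ is non-decreasing and that $F(O(m))=O(F(m))$.

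A *Gomory–Hu tree* [GH61] is a tree $\mathcal T$ on $V$ with the following property. For a tree edge $uv$, let $X_{uv}$ be the component of $\mathcal T-uv$ that contains $v$. Then $d(X_{uv})=\lambda(u,v)$, and we call this number the weight of $uv$. For any $s\ne t$, the value $\lambda(s,t)$ is the minimum weight on the $s$-$t$ path of $\mathcal T$.

**Theorem 2.1** ([PY26, Theorem 1.1]). *A Gomory–Hu tree can be computed deterministically in $\tilde O(F(m))$ time.*

For our bounds stated with a factor $m^{o(1)}$, the earlier algorithm of [AKL+25] is sufficient.

**Fact 2.2.** *The total weight of $\mathcal T$ is between $m$ and $2m$. Consequently, $m\le\lambda_{\max}n$ and $q\le\min\{2\sqrt m,\,n,\,\lambda_{\max}\}$.*

*Proof.* Every edge of $G$ crosses some cut $X_{uv}$, which gives the lower bound. For the upper bound, root $\mathcal T$ and bound the weight of each tree edge by the degree in $G$ of its lower endpoint. The weights include $q$ distinct positive integers, so $q(q+1)/2\le 2m$. ∎

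**Theorem 2.3** (Lovász [Lov76], Cherkassky [Che77]; algorithm by Ibaraki, Karzanov and Nagamochi [IKN98]). *Let $S\subseteq V$, and suppose that all vertices outside $S$ have even degree. Then there are edge-disjoint paths, each joining two distinct vertices of $S$, such that exactly $\lambda(x,S\setminus\{x\})$ of them end at each $x\in S$. They can be found in $O(F(m)\log m)$ time.*

Since we need the paths explicitly, we include a proof in Appendix A.

Finally, we use dynamic trees [AHLT05]. They maintain a rooted forest with values on its nodes. Each of the following takes $O(\log m)$ time: linking two trees, cutting a node from its parent, changing a value, changing the root, and finding the root or the minimum value of a tree.

## 3 Orientations from Fans

Fix distinct vertices $x_0,x_1,\dots,x_t$. We call them *terminals*, and we call $x_0$ the *root*. Let $V_i=\{x_0,\dots,x_i\}$.

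**Definition 3.1** (Fans). For $i\ge1$, a *fan* of $x_i$ is a family of $d(x_i)$ edge-disjoint paths from $x_i$ to $V_{i-1}$. Its *length* is its number of edges.

This section proves the following theorem.

**Theorem 3.2.** *Given fans of $x_1,\dots,x_t$ of total length $\ell$, we can find in $O((m+\ell)\log m)$ time a family of edge-disjoint trails with the following properties.*

1. *The trails contain all edges incident to $x_1,\dots,x_t$. At most one trail end lies at each terminal, including the root.*
2. *For every way of directing the trails and every $i\ge1$, there are $d^+(x_i)$ arc-disjoint paths from $x_i$ to $V_{i-1}$, and $d^-(x_i)$ arc-disjoint paths from $V_{i-1}$ to $x_i$.*

We first describe the insertion of a terminal (Section 3.1), then build the trails (Section 3.2), and finally establish the directed paths (Section 3.3).

### 3.1 Ports and Groups

The algorithm runs in stages $0,1,\dots,t$, and stage $i$ inserts $x_i$. It maintains a forest $\Phi$ whose nodes are the *edges* of $G$. Two nodes may be adjacent in $\Phi$ only if they share an endpoint in $G$. Thus, every tree of $\Phi$ is the edge set of a connected subgraph of $G$.

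**Definition 3.3** (Ports and groups). A *port* after stage $i$ is a pair $(e,x)$, where $x\in V_i$ and $e$ is an edge incident to $x$. We say that the port is *at* $x$, and that it belongs to the tree of $\Phi$ containing $e$. A *group* is the set of all ports of one tree, provided that this set is nonempty.

After stage 0, all nodes of $\Phi$ are isolated, so every group is a single port at the root. During stage $i\ge1$, we call the ports at $x_i$ *new* and those at $V_{i-1}$ *old*. The groups after stage $i-1$ are the *old groups*.

Algorithm 1 performs stage $i$. It has one token for each path $(e_1,\dots,e_k)$ of the fan of $x_i$, where $e_1$ is incident to $x_i$. A token has a position $j$, initially 0, and has *claimed* the edges $e_1,\dots,e_j$. If $j\ge1$, it *owns* a tree of $\Phi$ rooted at $e_1$. A token is *active* if $j=0$ or if its tree has no old port.

> **Algorithm 1: Insert a terminal.**
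>
> While some token is active, let $(e_1,\dots,e_k)$ be its path and $j$ its position, and do the following.
>
> 1. If $e_{j+1}$ lies in an unowned tree, make $e_{j+1}$ the root of that tree. Otherwise, cut $e_{j+1}$ from its parent. (The owner may be the token itself.)
> 2. If $j=0$, the token becomes the owner of the tree rooted at $e_{j+1}$. Otherwise, make $e_{j+1}$ a child of $e_j$.
> 3. Increase $j$ by one.

**Lemma 3.4.** *Algorithm 1 makes at most as many iterations as the length of the fan. Afterwards, every old group $Q$ is either unchanged or is replaced by groups*
$$B_1\cup\{p_1\},\ \dots,\ B_s\cup\{p_s\},$$
*where $B_1,\dots,B_s$ is a partition of $Q$ into $s\ge1$ nonempty sets, and $p_1,\dots,p_s$ are new ports. There are no other groups.*

*Proof.* We maintain three invariants:

- (i) Distinct tokens own distinct trees, and the edges claimed by a token form a path that starts at the root of its tree.
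- (ii) Every unowned tree is an unchanged tree of the previous stage.
- (iii) The old ports of each tree come from a single old group.

The last edge of a fan path has an old port. By (i), an active token therefore has $j<k$, and $e_{j+1}$ exists. No token has claimed $e_{j+1}$, because the fan paths are edge-disjoint. So if $e_{j+1}$ lies in an owned tree, then by (i) it is not the root and has no claimed descendant. The iteration is thus well defined and preserves (i).

An unowned tree is only ever taken as a whole, which preserves (ii). The moving token has no old port before the move, and it receives nodes from just one tree, which preserves (iii). Every iteration claims a new edge of the fan, which bounds the number of iterations.

At termination, every token owns a tree with an old port. Each edge incident to $x_i$ is the first edge of exactly one fan path, so it is the root of an owned tree. Hence, each owned tree has exactly one new port, and no other tree has any. The statement now follows from (ii) and (iii). ∎

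We call the groups that replace $Q$ its *successors*. An unchanged group is its own successor. Induction on the stage gives the following.

**Corollary 3.5.** *No group has two ports at the same vertex. A group with a port at a non-root terminal has at least two ports.*

### 3.2 Constructing the Trails

Every port receives a permanent integer *key* when it is created. At the same time, we arrange the ports at the inserted terminal in *pairs*. Ports at the root have key 0.

Suppose that stage $i$ replaces $Q$ by the groups $B_j\cup\{p_j\}$ for $1\le j\le s$. Number the sets $B_j$ in increasing order of their minimum keys, and apply the following rule.

- If $s=1$, give $p_1$ the key $i$.
- If $s\ge2$, give $p_1$ the minimum key in $B_2$, and give each of $p_2,\dots,p_s$ the key $-i$. Pair $p_1$ with $p_2$.

After handling all old groups, pair the remaining ports at $x_i$ arbitrarily, leaving at most one unpaired. All keys assigned before stage $i$ lie strictly between $-i$ and $i$. So, by induction, the keys within each group are distinct.

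After stage $t$, consider a group with ports $q_1,\dots,q_s$ in increasing order of key, where $s\ge2$. Its tree in $\Phi$ forms a connected subgraph of $G$. By Corollary 3.5, every terminal in this subgraph has degree one in it. Take a spanning tree of the subgraph, rooted at the vertex of $q_1$. Let $P_2$ be the tree path from the vertex of $q_2$ to this root. For $j=3,\dots,s$, let $P_j$ be the tree path from the vertex of $q_j$ up to the first vertex of $P_2\cup\dots\cup P_{j-1}$, which is a nonterminal. We call these paths the *segments* of the group. Groups with one port have no segments.

The segments of all groups are edge-disjoint, and no segment has a terminal as an inner vertex. By Corollary 3.5, every port at a non-root terminal is the end of a segment. Among the ports at $x_0$, pair those that are ends of segments arbitrarily, leaving at most one unpaired. Now concatenate the segments at all pairs of ports. The resulting open and closed trails are the output. They satisfy part 1 of Theorem 3.2.

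### 3.3 Correctness and Running Time

Direct the trails arbitrarily. Then every segment is a directed path, and of two paired ports, one enters their vertex and the other leaves it. We say that a directed walk *joins* two ports if it starts by leaving a terminal through one of them and ends by entering a terminal through the other.

The *territory* of a group after stage $t$ is the edge set of its segments. The territory of a group after an earlier stage is the union of the territories of its successors. By Lemma 3.4, distinct groups of the same stage have disjoint territories.

**Lemma 3.6.** *Let $Q$ be a group after any stage, and let $q\in Q$ be a port that does not have the minimum key in $Q$. Then a directed walk in the territory of $Q$ joins $q$ and a port of $Q$ with a smaller key.*

*Proof.* We use backward induction on the stage. For stage $t$, we use the notation of Section 3.2. The segment $P_2$ joins $q_2$ and $q_1$.

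We claim that, for each $j\ge 2$, every nonterminal on $P_2\cup\dots\cup P_j$ has a directed walk to one of $q_1,\dots,q_j$ and a directed walk from one of them, both within these segments. This is clear for $j=2$. For $j\ge3$, extend $P_j$ beyond its nonterminal end by whichever of the two walks for $j-1$ has the matching direction. The result joins $q_j$ and one of $q_1,\dots,q_{j-1}$. This proves both the claim for $j$ and the lemma for $q_j$.

Now let $Q$ be a group after stage $i-1$, and assume the lemma for stage $i$. If $Q$ is unchanged, there is nothing to prove. Otherwise, its successors are $B_j\cup\{p_j\}$ for $1\le j\le s$. Say that $q\in B_a$.

The port $q$ does not have the minimum key in its new group. Indeed, if $a=1$ then this group contains the minimum port of $Q$, and if $a\ge2$ then $p_a$ has a smaller key. So a directed walk $W$ joins $q$ and a port of $B_a\cup\{p_a\}$ with a smaller key. We are done unless that port is $p_a$. In that case $s\ge2$, since for $s=1$ the key of $p_1$ exceeds all old keys.

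Let $c$ be the port of minimum key in $B_2$. We have $\mathrm{key}(q)\ge\mathrm{key}(c)$, with equality only if $q=c$. For $a=1$, this holds because $\mathrm{key}(q)>\mathrm{key}(p_1)=\mathrm{key}(c)$. For $a\ge2$, it follows from the numbering of the sets $B_j$.

The induction hypothesis gives two more walks:

- The set $B_1$ has a key smaller than $\mathrm{key}(p_1)=\mathrm{key}(c)$. So a directed walk $W_1$ joins $p_1$ and a port of $B_1$ whose key is less than $\mathrm{key}(c)$.
- The only port of $B_2\cup\{p_2\}$ with a smaller key than $c$ is $p_2$. So a directed walk $W_2$ joins $p_2$ and $c$.

Because $p_1$ and $p_2$ are paired, one of them, say $p_b$, has the direction opposite to $p_a$ at $x_i$. Then $W$ and $W_b$ concatenate at $x_i$ to form a directed walk in the territory of $Q$. If $b=1$, this walk joins $q$ and a port of $B_1$ with a smaller key. If $b=2$, then $a\ne2$ and so $q\ne c$. The walk then joins $q$ and $c$, which has a smaller key. ∎

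*Proof of Theorem 3.2.* Fix $i\ge1$ and consider the groups after stage $i$. The ports at $x_i$ lie in distinct groups. Each of these groups has at least one further port, and all its further ports are at $V_{i-1}$.

By Lemma 3.6, every port in a group of size at least two is joined to another port of that group within its territory. (For the port of minimum key, apply the lemma to the port of second smallest key.) So each arc leaving $x_i$ starts a directed walk to $V_{i-1}$, and each arc entering $x_i$ ends a directed walk from $V_{i-1}$. These walks lie in disjoint territories, which proves part 2.

For the running time, store $\Phi$ in dynamic trees. The value of a node is the minimum key of its old ports, or $\infty$ if it has none. An iteration of Algorithm 1 changes the status of at most two tokens and takes $O(\log m)$ time.

We also need to know which owned trees come from the same old group. A token that takes an unowned tree receives a fresh label. A token that takes part of an owned tree copies the label of its owner. A token never moves while it holds an old port, so the final labels identify the old groups. The keys and pairs at $x_i$ can then be assigned in $O(d(x_i)\log m)$ time. Finally, the segments and trails are built in $O(m)$ time. ∎

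## 4 Algorithm for Steiner Orientation

To apply Theorem 3.2, we need fans. In this section, we find them for a set of vertices of equal degree (Section 4.1) and deduce Theorem 1.2 (Section 4.2).

### 4.1 Finding Short Fans

**Theorem 4.1.** *Let $r\in V$ and $A\subseteq V\setminus\{r\}$, and suppose that $d(x)=\lambda(x,r)=K\ge1$ for all $x\in A$. In $O(F(m)\log^2m)$ time, we can find an order $x_1,\dots,x_t$ of $A$, together with fans for this order and the root $x_0=r$, of total length $O(m\log m)$.*

Algorithm 2 builds the order from back to front.

> **Algorithm 2: Find an order with short fans.**
>
> Set $S=A$. While $S\ne\emptyset$, do the following.
>
> 1. Double every edge of $G$, and apply Theorem 2.3 to the set $S\cup\{r\}$. Let $\Gamma$ be the multigraph on $S\cup\{r\}$ that has an edge between the ends of each path.
> 2. Choose $U\subseteq S$ by Lemma 4.2.
> 3. For every $x\in U$, find $K$ edge-disjoint paths from $x$ to $(S\setminus U)\cup\{r\}$ by Lemma 4.3.
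> 4. Put the vertices of $U$, in any order, in front of those already ordered. Remove $U$ from $S$.

In the doubled graph, each $x\in S$ has degree $2K$ and connectivity $2K$ to $r$. Therefore, it has degree exactly $2K$ in $\Gamma$.

**Lemma 4.2.** *We can find in $O(m)$ time a set $U\subseteq S$ with $|U|\ge|S|/8$ such that every $x\in U$ has at most $K$ edges of $\Gamma$ to $U$.*

*Proof.* Color the vertices of $S$ one by one with four colors. Give each vertex a color that minimizes its number of edges to earlier vertices of that color. There are at most $K|S|$ edges inside $S$, so at most $K|S|/4$ of them become monochromatic. Hence, at most $|S|/2$ vertices have more than $K$ monochromatic edges. Among the other vertices, let $U$ be a largest color class. ∎

**Lemma 4.3.** *In $O(F(m))$ total time, we can find for every $x\in U$ a family of $K$ edge-disjoint paths in $G$ from $x$ to $R=(S\setminus U)\cup\{r\}$. The total length of these families is at most $4m$.*

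*Proof.* Call a path from Step 1 *inner* if both of its ends are in $U$, and *outer* if exactly one is. By Lemma 4.2, each $y\in U$ is an end of at least as many outer paths as inner paths. So at every $y\in U$, we can assign distinct outer paths ending at $y$ to the inner paths ending at $y$.

Fix $x\in U$ and take the $2K$ paths that start at $x$. Extend each inner one, at its other end, by the outer path assigned to it there. This gives $2K$ walks from $x$ to $R$. An outer path has only one end in $U$, so none is used twice by these walks. Hence, the walks are edge-disjoint in the doubled graph.

Let $G_x$ consist of the edges of $G$ that have a copy on one of these walks. Every cut of $G_x$ that separates $x$ from $R$ has at least $K$ edges. So one maximum flow in $G_x$ gives the required paths.

An inner path is used by its two ends. An outer path is used by its end in $U$ and by at most one other vertex. Since every edge of $G$ has two copies, it lies in at most four of the graphs $G_x$. These graphs thus have at most $4m$ edges in total, which gives both bounds. ∎

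*Proof of Theorem 4.1.* The vertices of $(S\setminus U)\cup\{r\}$ precede those of $U$ in the final order, so Step 3 produces fans. By Lemma 4.2, there are $O(\log m)$ iterations. Each takes $O(F(m)\log m)$ time and adds at most $4m$ to the total length. ∎

### 4.2 Orienting the Graph

*Proof of Theorem 1.2.* We may assume that $|T|\ge2$ and $k\ge1$. Pick $r\in T$. For each $x\in T\setminus\{r\}$, add a new vertex $x'$ joined to $x$ by $2k$ parallel edges. This adds at most $2k|T|\le2m$ edges, and $d(x')=\lambda(x',r)=2k$.

Apply Theorem 4.1 to the new vertices, and then apply Theorem 3.2. Direct the trails arbitrarily, and orient all remaining edges arbitrarily. This takes $O(F(m)\log^2m)$ time. Every new vertex has even degree, so by part 1 of Theorem 3.2 its in-degree and out-degree are both $k$.

Let $X\subseteq V\setminus\{r\}$ contain a vertex of $T$, and set $X'=X\cup\{x':x\in X\cap T\}$. The edges across $X'$ are exactly the edges of $G$ across $X$. Consider the new vertex of $X'$ that comes first in the order. All its predecessors lie outside $X'$, so part 2 of Theorem 3.2 gives $d^+(X')\ge k$ and $d^-(X')\ge k$.

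Thus, every cut of $G$ that separates $T$ has at least $k$ arcs in each direction. Menger's theorem completes the proof. ∎

## 5 Algorithm for Well-Balanced Orientation

We now prove Theorem 1.1. The algorithm has three parts:

- (a) Cut $G$ into pieces along a Gomory–Hu tree, and decompose each piece into trails (Section 5.1).
- (b) Follow the open trails from piece to piece to obtain a pairing $M$ (Section 5.2).
- (c) Take an Eulerian orientation of $G+M$.

We prove that $M$ is admissible in Section 5.3 and bound the running time in Section 5.4.

### 5.1 Decomposing the Pieces into Trails

Compute a Gomory–Hu tree $\mathcal T$. For $u\in V$, the *piece* $G_u$ is obtained from $G$ by contracting $X_{uv}$ for every tree neighbor $v$ of $u$. We denote the contracted vertex by $\bar v$. The cut $X_{uv}$ is a $u$-$v$ min cut, and contraction does not decrease connectivity. Therefore,
$$d_{G_u}(\bar v)=\lambda_{G_u}(\bar v,u)=\lambda(u,v).$$

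In $G_u$, we make every vertex a terminal and make $u$ the root. Divide the non-root vertices into classes by degree, and order the classes by decreasing degree. For each class, apply Theorem 4.1 to the graph obtained from $G_u$ by contracting $u$ and all earlier classes into one vertex $r$. The displayed equation shows that the hypothesis of that theorem holds.

This gives an order of $V(G_u)$ that starts with $u$ and continues in non-increasing order of degree, along with a fan for every non-root vertex. Now apply Theorem 3.2. Every edge of $G_u$ has a non-root end, so the trails cover all edges. By parity, exactly one trail end lies at each vertex of odd degree, and none lies at a vertex of even degree.

### 5.2 Constructing the Pairing

Form an auxiliary graph $N$. Its nodes are the odd-degree vertices of $G$ and the odd-weight edges of $\mathcal T$. For each open trail of each piece $G_u$, add an edge to $N$ between its two ends. Here, an end at the root $u$ stands for the node $u$, and an end at $\bar v$ stands for the node $uv$.

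An odd-degree vertex $u$ has degree one in $N$. An odd-weight tree edge $uv$ has degree two, with one edge from $G_u$ and one from $G_v$. So every component of $N$ is a cycle or a path between two odd-degree vertices of $G$. Let $M$ pair the two ends of each path.

For the analysis, fix an arbitrary orientation of $M$. Let $\sigma(v)$ be $1$ if $v$ is the tail of an edge of $M$, $-1$ if it is the head of one, and $0$ otherwise. Write $\sigma(X)=\sum_{v\in X}\sigma(v)$, and define
$$h^+(X)=\frac{d(X)+\sigma(X)}2,\qquad h^-(X)=\frac{d(X)-\sigma(X)}2=h^+(V\setminus X).$$
The function $h^+$ is submodular. Applying this to $Y$ and $X$, and to $Y$ and $V\setminus X$, gives
$$h^+(Y)+h^+(X)\ \ge\ h^+(Y\cap X)+h^+(Y\cup X),\tag{5.1}$$
$$h^+(Y)+h^-(X)\ \ge\ h^+(Y\setminus X)+h^-(X\setminus Y).\tag{5.2}$$

Call a subset of $V$ *$u$-regular* if it contains or avoids each set $X_{uv}$. We identify the $u$-regular sets with the vertex sets of $G_u$.

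**Lemma 5.1.** *The trails of all pieces can be directed so that, for every $u$, each $u$-regular set $Z$ has out-degree $h^+(Z)$ and in-degree $h^-(Z)$ in $G_u$.*

*Proof.* Direct every path of $N$ from the tail to the head of its edge in $M$, and direct every cycle of $N$ cyclically. This directs all open trails. Direct the closed trails arbitrarily.

Let $\varepsilon_u(\cdot)$ denote excess in $G_u$. By construction, $\varepsilon_u(u)=\sigma(u)$, and $\varepsilon_u(\bar v)=-\varepsilon_v(\bar u)$ for every tree edge $uv$. The excesses in $G_v$ sum to zero, so
$$\varepsilon_u(\bar v)=\sigma(v)+\sum_{w}\varepsilon_v(\bar w),$$
where $w$ ranges over the tree neighbors of $v$ other than $u$. Induction on $|X_{uv}|$ now gives $\varepsilon_u(\bar v)=\sigma(X_{uv})$. Hence, $Z$ has excess $\sigma(Z)$ and cut value $d(Z)$ in $G_u$. ∎

For a tree edge $uv$, let $A_{uv}$ be the $u$-regular set formed by the vertices that precede $\bar v$ in the order of $G_u$. Note that $u\in A_{uv}\subseteq X_{vu}$. The next lemma collects everything we need from the pieces.

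**Lemma 5.2.** *Let $uv$ be a tree edge, let $X=X_{vu}$ be its side containing $u$, and let $j=\lfloor\lambda(u,v)/2\rfloor$. Let $Z\subseteq X$ be $u$-regular.*

- *(a) We have $\min\{h^+(X),h^-(X)\}=j$.*
- *(b) If $A_{uv}\subseteq Z$, then $h^+(Z)\ge h^+(X)$ and $h^-(Z)\ge h^-(X)$.*
- *(c) If $A_{uv}\cap Z\ne\emptyset$, then $h^+(Z)\ge j$ and $h^-(Z)\ge j$.*

*Proof.* Direct the trails of $G_u$ as in Lemma 5.1. The in-degree of $\bar v$ is $h^+(X)$, and its out-degree is $h^-(X)$. These numbers sum to $\lambda(u,v)$ and differ by at most one, which gives (a).

Part (b) follows from part 2 of Theorem 3.2 for $\bar v$, since $Z$ contains all predecessors of $\bar v$ but not $\bar v$ itself.

For (c), the cut $Z$ separates $\bar v$ from one of its predecessors. Take the side of this cut that does not contain $u$, and let $y$ be its first vertex in the order. Then $y$ is $\bar v$ or precedes $\bar v$, so its degree is at least $\lambda(u,v)$. Its in-degree and out-degree are therefore both at least $j$. All predecessors of $y$ lie on the other side of the cut. So part 2 of Theorem 3.2 for $y$ gives at least $j$ arcs across the cut in each direction. ∎

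### 5.3 Admissibility of the Pairing

We first show that any set can be uncrossed from a cut of the tree without increasing $h^+$.

**Lemma 5.3.** *For every tree edge $uv$ and every $Y\subseteq V$, the set $X=X_{vu}$ satisfies*
$$\min\{h^+(Y\cup X),\,h^+(Y\setminus X)\}\le h^+(Y).$$

*Proof.* We use induction on $|X|$. The sets $X_{uw}$, for the tree neighbors $w\ne v$ of $u$, partition $X\setminus\{u\}$. By the induction hypothesis, we can treat them one after another and either add each to $Y$ or remove it from $Y$, without increasing $h^+(Y)$. This does not change $Y\cup X$ or $Y\setminus X$. So we may assume that $Y\cap X$ and $X\setminus Y$ are $u$-regular.

By (5.1) and (5.2), it suffices to prove that
$$h^+(Y\cap X)\ge h^+(X)\qquad\text{or}\qquad h^-(X\setminus Y)\ge h^-(X).$$
If $A_{uv}$ lies inside $Y\cap X$ or inside $X\setminus Y$, this follows from Lemma 5.2(b). Otherwise, $A_{uv}$ meets both sets. Both left-hand sides are then at least $\lfloor\lambda(u,v)/2\rfloor$ by Lemma 5.2(c), and one of the right-hand sides equals this number by Lemma 5.2(a). ∎

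**Lemma 5.4.** *If $s\in Y$ and $t\notin Y$, then $h^+(Y)\ge\lfloor\lambda(s,t)/2\rfloor$.*

*Proof.* The $s$-$t$ path in $\mathcal T$ has an edge $uv$ with $u\in Y$ and $v\notin Y$. Since $\lambda(u,v)\ge\lambda(s,t)$, it suffices to show that $h^+(Y)\ge j$, where $j=\lfloor\lambda(u,v)/2\rfloor$.

Let $X=X_{vu}$ and $X'=X_{uv}=V\setminus X$. Apply Lemma 5.3 in turn to all the sets $X_{uw}$ with $w\ne v$ and all the sets $X_{vw}$ with $w\ne u$. These sets are disjoint and contain neither $u$ nor $v$. So we may assume that $Y\cap X$ and $X\setminus Y$ are $u$-regular, that $Y\cap X'$ and $X'\setminus Y$ are $v$-regular, and that still $u\in Y$ and $v\notin Y$.

Inequality (5.1) can be written as
$$h^+(Y)\ \ge\ h^+(Y\cap X)+h^-(X'\setminus Y)-h^+(X).\tag{5.3}$$
We have $u\in Y\cap X$ and $v\in X'\setminus Y$. So the first two terms on the right are each at least $j$, by Lemma 5.2(c) applied to the two sides of $uv$. There are three cases.

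1. *$A_{uv}\subseteq Y\cap X$.* Lemma 5.2(b) gives $h^+(Y\cap X)\ge h^+(X)$, so (5.3) gives $h^+(Y)\ge j$.

2. *$A_{vu}\subseteq X'\setminus Y$.* Lemma 5.2(b) gives $h^-(X'\setminus Y)\ge h^-(X')=h^+(X)$, and again (5.3) gives $h^+(Y)\ge j$.

3. *$A_{uv}$ meets $X\setminus Y$, and $A_{vu}$ meets $Y\cap X'=Y\setminus X$.* By Lemma 5.2(c), both terms on the right of (5.2) are at least $j$. So $h^+(Y)\ge2j-h^-(X)$. By (5.3), we also have $h^+(Y)\ge2j-h^+(X)$. One of $h^+(X)$ and $h^-(X)$ equals $j$ by Lemma 5.2(a), so $h^+(Y)\ge j$. ∎

**Corollary 5.5.** *The pairing $M$ is admissible.*

*Proof.* Let $s\in Y$ and $t\notin Y$. Lemma 5.4 holds for every orientation of $M$. Choose one in which all edges of $M$ across $Y$ have their heads in $Y$. Then $\sigma(Y)=-d_M(Y)$, and so $d(Y)-d_M(Y)=2h^+(Y)\ge2\lfloor\lambda(s,t)/2\rfloor$. ∎

### 5.4 Running Time

*Proof of Theorem 1.1.* The tree $\mathcal T$ takes $\tilde O(F(m))$ time by Theorem 2.1. An edge $st$ of $G$ appears in $G_u$ exactly when $u$ lies on the $s$-$t$ path of $\mathcal T$. The total length of these paths is the total weight of $\mathcal T$. By Fact 2.2, the pieces therefore have at most $3m$ edges in total, and they can be built in $O(m)$ time by walking along these paths.

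Suppose that $G_u$ has $m_u$ edges. It has at most $q$ classes, since the degrees of its non-root vertices are weights of $\mathcal T$. By Theorem 4.1, its fans take $O(qF(m_u)\log^2m)$ time and have total length $O(qm_u\log m)$. By Theorem 3.2, its trails take a further $O(qm_u\log^2m)$ time. The sum over all pieces is $O(qF(m)\log^2m)$. The pairing $M$ is then found in $O(m)$ time, and it is admissible by Corollary 5.5.

Finally, take an Eulerian orientation of $G+M$ in $O(m)$ time, and delete $M$. The result is smooth because $M$ is a matching. For $s\in Y$ and $t\notin Y$, it satisfies
$$d^+(Y)\ \ge\ \frac{d(Y)+d_M(Y)}2-d_M(Y)\ \ge\ \lfloor\lambda(s,t)/2\rfloor.$$
So it is well-balanced by Menger's theorem. The second time bound in the theorem follows from Fact 2.2. ∎

**Remark.** The bound $m^{3/2}$ cannot be improved merely by choosing better fans. Appendix B gives a piece in which all families of fans for the degree order have total length $\Omega(m^{3/2})$.

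## Appendix A. Computing the Paths of Theorem 2.3

We follow the divide and conquer scheme of [IKN98]. In this appendix, the terminals are the vertices of $S$. No family of edge-disjoint paths has more than $\lambda_x=\lambda(x,S\setminus\{x\})$ paths ending at $x$, so it suffices to attain this number.

**Three terminals.** For two terminals, one maximum flow suffices. So let $S=\{a,b,c\}$.

Compute an integral maximum flow from $a$ to $\{b,c\}$. Augment it to a maximum flow from $\{a,b\}$ to $c$, which does not decrease the net outflow of $a$. The unused edges have even degree at every nonterminal, so they decompose into cycles and paths between distinct terminals. There is no such path, since it would increase the net outflow of $a$ or the net inflow of $c$. Direct the cycles. This gives an orientation $D_1$ with excess $\lambda_a$ at $a$, excess $-\lambda_c$ at $c$, and excess zero at all nonterminals.

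Similarly, a maximum flow from $b$ to $\{a,c\}$ extends to an orientation $D_2$ with excess $\lambda_b$ at $b$ and excess zero at all nonterminals. Here, any leftover paths join $a$ and $c$, and we direct them arbitrarily.

Split the edges into those on which $D_1$ and $D_2$ agree and those on which they disagree. At a nonterminal, the $D_1$-excesses of these two sets have sum zero and difference zero, so both vanish. Decompose each set into cycles and paths between distinct terminals that are directed in $D_1$. Each of them is also directed in $D_2$. Cycles contribute nothing to the excess in either orientation. So at least $\lambda_x$ of the paths end at each $x\in\{a,b,c\}$.

**More terminals.** First output every edge between two terminals as a path, and delete it. This lowers $\lambda_x$ by exactly the number of deleted edges at $x$.

Split $S$ into sets $A$ and $B$ whose sizes differ by at most one, and find an $A$-$B$ min cut $X\supseteq A$. Recurse on the graph with $V\setminus X$ contracted and on the graph with $X$ contracted, making the contracted vertex a terminal in each. Since $X$ is a min cut, each of the two solutions has $d(X)$ paths ending at the contracted vertex, one through each edge of the cut. Join these paths along their common edges. Contraction does not decrease $\lambda_x$ for any uncontracted terminal $x$, so the combined family is as required.

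A subproblem has at most $\lceil|S|/2\rceil+1$ terminals, so the recursion has depth $O(\log m)$. At each depth, a nonterminal belongs to only one subproblem, and every edge that survives the deletion step has a nonterminal end. The subproblems at one depth thus have $O(m)$ edges in total, and the running time is $O(F(m)\log m)$. ∎

## Appendix B. Example of a Piece with Long Fans

Let $k\ge2$, and take vertices $x_0,x_1,\dots,x_k$. For $1\le i\le k$, join $x_i$ to $x_{i-1}$ by $2k-i$ parallel edges, and join $x_i$ to $x_0$ by one further edge. Finally, join $x_k$ to $x_0$ by $k-1$ internally disjoint paths of length $k$. This graph has $m=\Theta(k^2)$ edges, and $d(x_i)=4k-2i$.

Let $X$ contain $x_i$ but not $x_0$, and let $x_a,\dots,x_b$ be the maximal consecutive run in $X$ that contains $x_i$. Then
$$d(X)\ge(2k-a)+(2k-b-1)+(b-a+1)=4k-2a\ge d(x_i).$$
So $\lambda(x_i,x_0)=d(x_i)$, and the same holds for the degree-two vertices on the long paths. The star centered at $x_0$ is therefore a Gomory–Hu tree, and its piece $G_{x_0}$ is the whole graph. The degree order begins with $x_0,x_1,\dots,x_k$.

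Now take $\{x_i,\dots,x_k\}$ together with the inner vertices of any initial part of a long path, starting from $x_k$. This set has cut value exactly $d(x_i)$ and contains no predecessor of $x_i$. Every fan of $x_i$ must use all the edges of such a cut, and hence all the edges of the long paths. The total length of the fans is thus at least $k^2(k-1)=\Omega(m^{3/2})$.
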